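\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsthm,amsmath,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\No}{\mathbb N_0}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Systems of Word Equations \\ with Arbitrary Exponents and Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the sizes of independent systems and chains of word equations
in terms of the number of unknowns and the number of steps needed to
write down each equation. A constant word of any length, or a power with
any exponent, counts as one step. No assumption is made on the ranks of
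the solutions. We also prove that every subset of $w_1^* \cdots w_k^*$
has a test set of size $k^{O(k)}$. No polynomial bound is possible here:
for every $d$ we construct independent systems of $\Omega(n^d)$
equations on $n$ unknowns, all of length less than $3^d$.
\end{abstract}

\section{Introduction}

Every system of word equations on finitely many unknowns is equivalent
to a finite subsystem \cite{AlLa85,Gu86}. The proofs of this compactness
property do not tell how large the subsystem must be. The central
question, which goes back to \cite{CuKa83}, is whether the size of an
independent system is bounded by a function of the number $n$ of
unknowns. The same can be asked about chains of equations \cite{KaSa11}
and about minimal test sets of languages.

The case of three unknowns is now fairly well understood. Saarela
\cite{Sa11} used polynomials to obtain a bound that is quadratic in the
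length of an equation, and Holub and \v{Z}emli\v{c}ka \cite{HoZe15}
obtained a linear one. Nowotka and Saarela \cite{NoSa22} proved the
constant bound 18. Hamai \cite{Ha26} has found four independent
equations and announced that this is optimal. For more unknowns, the
bounds of \cite{Sa11,HoZe15} concern only solutions of rank $n-1$, and
they grow with the lengths of the equations. Karhum\"aki and Plandowski
\cite{KaPl96} have constructed independent systems of size
$\Theta(n^4)$.

Test sets of polynomial size are known to exist for context-free
languages \cite{KaPlRy95} and for commutative languages \cite{HaKo97}.
Shallit and Holub \cite{ShHo11} proposed bounded languages, that is,
arbitrary subsets of $w_1^* \cdots w_k^*$, as a first case of the
general problem. Equations in which all powers share a single exponent
have been treated in \cite{Ko98,Sa11}, but in a bounded language the
exponents are unrelated.

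In this article we replace the length of an equation by a parameter that
can be arbitrarily smaller. The \emph{complexity} of an equation is the
number of steps needed to build it from unknowns and constant words by
products and powers. The sizes of the constants and exponents are
ignored. Our main results are the following.
\begin{enumerate}
\item An independent system, or a chain, of equations of complexity at
most $s$ on $n$ unknowns has at most $C_s n^s$ equations, where $C_s$
depends only on $s$ (Theorem \ref{thm:main}).
\item Every subset of $w_1^* \cdots w_k^*$ has a test set of at most
$(2k+1)^{4k}$ words (Theorem \ref{thm:bounded}), and some need
$k^{\Omega(\log k)}$ words (Corollary \ref{cor:lower}).
\item The exponent of $n$ in the first result cannot be replaced by a
constant, even for equations of bounded length without repeated unknowns
(Theorem \ref{thm:lower}).
\end{enumerate}
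We do not settle the central question: a bound depending on $n$ alone
remains open for $n \geq 4$. Our results show that such a bound cannot
fail merely because exponents and constants grow.

The article is organized as follows. In Sect.~\ref{sect:programs} we
define complexity and use the encoding of \cite{Sa11} to turn an
equation into a short sum of polynomials. Section \ref{sect:matrices}
contains the main tool, a bound on the size of a triangular matrix whose
entries are such sums. It is applied to chains of equations in
Sect.~\ref{sect:chains}.

The constants obtained in this way come from Ramsey's theorem. In
Sect.~\ref{sect:explicit} we use differentiation instead, and get
explicit bounds for constant-free equations and for bounded languages.
In Sect.~\ref{sect:witnesses} we allow equations of any complexity and
restrict the complexity of the morphisms witnessing independence.

The lower bounds are proved in Sect.~\ref{sect:large}, which does not
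depend on the upper bounds.

\section{Programs and Polynomials} \label{sect:programs}

Let $\Xi$ be a set of $n \geq 1$ unknowns, and let the alphabet $\Sigma$
of constants consist of positive integers. We write $\eps$ for the empty
word, $|w|$ for the length of $w$, and $|w|_x$ for the number of
occurrences of $x$ in $w$. An \emph{equation} $u = v$ is a pair of words
over $\Xi \cup \Sigma$. It is \emph{constant-free} if $u, v \in \Xi^*$.
In connection with equations, a \emph{morphism} is a morphism
$h: (\Xi \cup \Sigma)^* \to \Sigma^*$ fixing the constants, and it is a
\emph{solution} if $h(u) = h(v)$.

A sequence of equations $E_1, \dots, E_m$ is a \emph{chain} with
\emph{witnesses} $h_1, \dots, h_m$ if, for each $j$, the morphism $h_j$
is a solution of $E_1, \dots, E_{j-1}$ but not of $E_j$. If $h_j$ can be
chosen to solve also $E_{j+1}, \dots, E_m$, the equations form an
\emph{independent system}. A subsequence of a chain is a chain with the
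corresponding witnesses. We state all upper bounds for chains.

As in \cite{Sa11}, a word $w = a_0 \cdots a_{l-1} \in \Sigma^*$ is
represented by the polynomial
$P_w = a_0 + a_1 X + \dots + a_{l-1} X^{l-1}$. Different words have
different polynomials, and
\begin{equation} \label{eq:rules}
    P_{uv} = P_u + X^{|u|} P_v, \qquad
    (1 - X^{|w|}) P_{w^e} = (1 - X^{|w^e|}) P_w .
\end{equation}

A \emph{program} of size $s$ is a sequence of words $w_1, \dots, w_s$,
where each $w_r$ is specified in one of four ways: it is an unknown, an
arbitrary word in $\Sigma^*$, a product $w_p w_q$ with $p, q < r$, or a
power $w_p^e$ with $p < r$ and an arbitrary integer $e \geq 0$. Steps of
the first two kinds are \emph{leaves}. The \emph{shape} of a program is
what remains of this specification when the constant words and the
exponents are forgotten. The \emph{complexity} of an equation is the
least size of a program containing both of its sides.

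\begin{example} \label{ex:runs}
For all $c, d \in \Sigma^*$ and all exponents $e, f, g$, the equation
$x^e c (y x^f)^g = d y$ has complexity at most 11, as shown by the
program
\begin{equation*}
    x, \ y, \ c, \ d, \ x^e, \ x^f, \ y x^f, \ (y x^f)^g, \ x^e c, \
    x^e c (y x^f)^g, \ d y .
\end{equation*}
If the occurrences of unknowns in an equation form $k$ blocks, each a
power of a single unknown, then the complexity is at most $5k + 2$.
\end{example}

Given a program and a morphism $h$, their \emph{length vector} is
$\ell = (|h(w_1)|, \dots, |h(w_s)|)$, and their \emph{zero set} is
$\{r \mid \ell_r = 0\}$. For $R \in \Z[Y_1, \dots, Y_s]$, let
$R[\ell] = R(X^{\ell_1}, \dots, X^{\ell_s})$, and let $\|R\|$ be the sum
of the absolute values of the coefficients of $R$.

\begin{lemma} \label{lem:expand}
Fix a shape of size $s$ and a set $Z \subseteq \{1, \dots, s\}$. There
are polynomials $D, R_{rt} \in \Z[Y_1, \dots, Y_s]$, where $r$ runs
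through the steps and $t$ through the leaves, such that
$\sum_t \|R_{rt}\| \leq 2^s$ for every $r$, and
\begin{equation*}
    D[\ell] \neq 0, \qquad
    D[\ell] \, P_{h(w_r)} = \sum_t R_{rt}[\ell] \, P_{h(w_t)}
\end{equation*}
whenever a program of this shape and a morphism $h$ have length vector
$\ell$ and zero set $Z$.
\end{lemma}
\begin{proof}
We start with $D = 1$ and treat the steps in order. If $r$ is a leaf,
let $R_{rr} = D$ and $R_{rt} = 0$ for $t \neq r$. If $w_r = w_p w_q$,
let $R_{rt} = R_{pt} + Y_p R_{qt}$. If $w_r = w_p^e$ and $r \in Z$, let
$R_{rt} = 0$. If $w_r = w_p^e$ and $r \notin Z$, let
$R_{rt} = (1 - Y_r) R_{pt}$, and after that multiply $D$ and all
$R_{r't}$ with $r' < r$ by $1 - Y_p$. In this last case $\ell_p > 0$, so
$D[\ell]$ remains nonzero.

The identities follow from \eqref{eq:rules}. After $r$ steps, $\|D\|$
and all the sums $\sum_t \|R_{r't}\|$ are at most $2^r$.
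\end{proof}

The next lemma describes a large part of a chain by a single formula.
Let
\begin{equation*}
    \tau(n, s) = s^2 \, 2^s (n + s^2 + s + 1)^s .
\end{equation*}

\begin{lemma} \label{lem:type}
Let $E_1, \dots, E_m$ be a chain with witnesses $h_1, \dots, h_m$, and
let $w_{i1}, \dots, w_{is}$ be a program containing the sides of $E_i$.
Let $\ell(i,j)$ be the length vector of this program and $h_j$, and let
$K = 2^{s+1}$. There is a set $I$ of at least $m / \tau(n,s)$ indices
whose programs have the same shape, and there are leaves $t_r$, numbers
$c_r \in \{0, 1, -1\}$ and vectors $\alpha_r \in \No^s$, such that for
all $i, j \in I$ the morphism $h_j$ solves $E_i$ if and only if
\begin{equation} \label{eq:sum}
    \sum_{r=1}^K c_r \, P_{h_j(w_{i t_r})} \,
        X^{\alpha_r \cdot \ell(i,j)} = 0 .
\end{equation}
\end{lemma}
\begin{proof}
To each $i$ we attach the shape of its program, the positions of the two
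sides of $E_i$ in the program, and the zero set of the program and
$h_i$. There are at most $\tau(n,s)$ possibilities. Let $I$ be a largest
set of indices with the same data, and let $Z$ be their zero set.

We claim that for all $i, j \in I$ we have $h_j(w_{ir}) = \eps$ if and
only if $r \in Z$. If step $r$ is an unknown, then
$h_j(w_{ir}) = h_j(w_{jr})$. If it is a constant word, then
$h_j(w_{ir}) = h_i(w_{ir})$. Thus $h_i$ and $h_j$ erase the same leaves
of the $i$th program, and hence the same steps. This proves the claim.

Lemma \ref{lem:expand} therefore applies to all pairs $i, j \in I$ with
the same polynomials. We subtract the identities for the two sides of
$E_i$ and write the resulting coefficients as sums of signed monomials.
There are at most $2^{s+1}$ of these in total.
\end{proof}

\section{Triangular Matrices} \label{sect:matrices}

We regard the left-hand side of \eqref{eq:sum} as a matrix indexed by
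$i$ and $j$. It is triangular with a nonzero diagonal. The coefficients
and the exponents form matrices of small rank, but the matrices of
powers of $X$ need not: already $(X^{ij})$ has full rank. We show that
terms can cancel everywhere above the diagonal only if, on a large
submatrix, some of them can be combined without increasing the total
rank.

In this section rows and columns are indexed by the same finite set $I$
of integers. The \emph{order} $\ord f$ of a nonzero $f \in \Q(X)$ is the
least exponent in its Laurent expansion at 0. We often use the following
observation.

\begin{lemma} \label{lem:diag}
If a matrix $G$ over a field has rank at most $\rho$ and $G(i,j) = 0$
for all $i < j$, then at most $\rho$ of its diagonal entries are
nonzero.
\end{lemma}
\begin{proof}
The indices of these entries determine a nonsingular triangular
submatrix.
\end{proof}

We say that a function $g$ is \emph{additive on} $J \subseteq I$ if
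\begin{equation} \label{eq:mixed}
    g(i,j) + g(i',j') - g(i,j') - g(i',j)
\end{equation}
is zero for all $i < i' < j < j'$ in $J$. The next lemma combines
Ramsey's theorem with the standard fact that a determinant having a
unique term of least order is nonzero, see e.g.\ \cite{DeSaSt05}.

\begin{lemma} \label{lem:order}
Let $G$ be a matrix over $\Q(X)$ of rank at most $\rho$, and let
$G(i,j) \neq 0$ for all $i < j$. If $|I|$ is sufficiently large in terms
of $\rho$ and $q$, then $\ord G$ is additive on a set of $q$ indices.
\end{lemma}
\begin{proof}
Color the quadruples $i < i' < j < j'$ by the sign of \eqref{eq:mixed}
for $g = \ord G$. By Ramsey's theorem, there is a set of
$\max(q, 2\rho + 2)$ indices on which the sign is constant. We show that
it is zero.

Take the first $\rho + 1$ of these indices as rows and the next
$\rho + 1$ as columns. All entries of this submatrix are nonzero. If the
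sign is negative, then exchanging the two values of an inversion of a
permutation strictly decreases the order of the corresponding term of
the determinant. The identity permutation then gives the only term of
least order. If the sign is positive, the same is true of the
order-reversing permutation. In both cases the determinant is nonzero,
although its size is $\rho + 1$.
\end{proof}

\begin{theorem} \label{thm:matrix}
For all $K, \rho, d$ there is a number $M(K, \rho, d)$ with the
following property. Let $G_1, \dots, G_K$ be matrices over $\Q(X)$ whose
ranks add up to at most $\rho$, let $\lambda_1, \dots, \lambda_K$ be
integer matrices of rank at most $d$, and let
\begin{equation*}
    F(i,j) = \sum_{r=1}^K G_r(i,j) \, X^{\lambda_r(i,j)}
    \qquad (i, j \in I).
\end{equation*}
If $F(i,j) = 0$ for all $i < j$ and $F(i,i) \neq 0$ for all $i$, then
$|I| \leq M(K, \rho, d)$.
\end{theorem}
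\begin{proof}
We use induction on $K$. By Lemma \ref{lem:diag} we can take
$M(1, \rho, d) = \rho$. Let $K \geq 2$. It is enough to show that if
$|I|$ is sufficiently large in terms of $K, \rho, d$, then on some set
of more than $M(K-1, \rho, d)$ indices the entries $F(i,j)$ with
$i \leq j$ have a representation of the same kind with $K - 1$ terms.

Let $i < j$. If some $G_r(i,j)$ is zero, we color the pair $(i,j)$ by
one such $r$. Otherwise, since $F(i,j) = 0$, there are $r \neq t$ with
\begin{equation} \label{eq:tie}
    \ord G_r(i,j) + \lambda_r(i,j) = \ord G_t(i,j) + \lambda_t(i,j),
\end{equation}
and we color the pair by one such $\{r, t\}$. By Ramsey's theorem there
is a monochromatic set of indices, which is as large as we like if $I$
is large enough.

Suppose that its color is $r$. By Lemma \ref{lem:diag}, after removing
at most $\rho$ indices we have $G_r(i,j) = 0$ for all $i \leq j$. The
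$r$th term can then be omitted.

Suppose that the color is $\{r, t\}$. Applying Lemma \ref{lem:order}
twice, we find a large subset $J$ on which both $\ord G_r$ and
$\ord G_t$ are additive. By \eqref{eq:tie}, the matrix
$\mu = \lambda_r - \lambda_t$ is additive on $J$. Let $a = \min J$ and
$b = \max J$, and define
\begin{equation*}
    \beta(i) = \mu(i,b) - \mu(a,b), \qquad \gamma(j) = \mu(a,j).
\end{equation*}
Additivity for the quadruple $a < i < j < b$ means that
\begin{equation} \label{eq:split}
    \mu(i,j) - \beta(i) - \gamma(j) = 0 .
\end{equation}
The left-hand side is a matrix of rank at most $2d + 2$. By Lemma
\ref{lem:diag}, after removing $a$, $b$ and at most $2d + 2$ other
indices, \eqref{eq:split} holds also for $i = j$. For the remaining
$i \leq j$, the $r$th and $t$th terms add up to
\begin{equation*}
    \left( X^{\beta(i)} G_r(i,j) X^{\gamma(j)} + G_t(i,j) \right)
    X^{\lambda_t(i,j)} .
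\end{equation*}
Scaling rows and columns does not change the rank of $G_r$, so the rank
of the matrix in parentheses is at most the sum of the ranks of $G_r$
and $G_t$. This gives the required representation.
\end{proof}

\section{Chains of Equations} \label{sect:chains}

We can now prove the main theorem. The constant words and the exponents
may be different in every equation of the chain, and the bound does not
depend on the size of $\Sigma$.

\begin{theorem} \label{thm:main}
For every $s$ there is a number $C_s$ such that every chain of equations
of complexity at most $s$ on $n$ unknowns has at most $C_s n^s$
equations.
\end{theorem}
\begin{proof}
By repeating steps, we can choose programs of size exactly $s$. Let $I$
and $K$ be as in Lemma \ref{lem:type}, and for $i, j \in I$ let
\begin{equation*}
    G_r(i,j) = c_r \, P_{h_j(w_{i t_r})}, \qquad
    \lambda_r(i,j) = \alpha_r \cdot \ell(i,j).
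\end{equation*}
If the leaf $t_r$ is an unknown, then $G_r(i,j)$ depends only on $j$. If
it is a constant word, then $G_r(i,j)$ depends only on $i$. Hence $G_r$
has rank at most one.

Every component of $\ell(i,j)$ is a linear combination of 1 and the
numbers $|h_j(x)|$, with coefficients depending only on $i$. Here $x$
runs through the at most $s$ unknowns in the common shape. Thus
$\lambda_r$ has rank at most $s + 1$.

Theorem \ref{thm:matrix} gives $|I| \leq M(K, K, s+1)$. The chain
therefore has at most $\tau(n,s) M(K, K, s+1)$ equations, and
$\tau(n,s) \leq \tau(1,s) n^s$.
\end{proof}

\begin{corollary} \label{cor:subsystem}
Every finite or infinite system of equations of complexity at most $s$
on $n$ unknowns is equivalent to a subsystem of at most $C_s n^s$
equations.
\end{corollary}
\begin{proof}
As long as the equations selected so far have a solution that does not
solve the whole system, select an equation that it does not solve. The
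selected equations form a chain, so the process stops after at most
$C_s n^s$ steps.
\end{proof}

For instance, if every unknown occurs at most twice in each equation,
then the complexity is at most $10n + 2$ by Example \ref{ex:runs}, and
the bound depends on $n$ alone. This remains true if every occurrence is
raised to an arbitrary power.

\section{Explicit Bounds and Test Sets} \label{sect:explicit}

For constant-free equations, only the exponents of $X$ in \eqref{eq:sum}
depend on the equation. In this case the vanishing of the sum can be
tested by polynomials in the exponents. The proof uses a variant of the
Wronskian, a standard tool for vanishing sums in function fields
\cite{BrMa86}.

\begin{lemma} \label{lem:separate}
Let $y_1, \dots, y_K \in \Q(X)$, and let
$f_\lambda = \sum_r y_r X^{\lambda_r}$ for $\lambda \in \Z^K$. If
$f_\mu \neq 0$, then there is a polynomial
$\Phi \in \Q(X)[T_1, \dots, T_K]$ of degree less than $K^4$ such that
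$\Phi(\mu) \neq 0$, but $\Phi(\lambda) = 0$ whenever $f_\lambda = 0$.
\end{lemma}
\begin{proof}
Replacing $y_r$ by $y_r X^{\mu_r}$ and translating the variables, we can
assume that $\mu = 0$. Let $z_1, \dots, z_p$ be a basis of the space
spanned by the $y_r$ over $\Q$, and write $y_r = \sum_a c_{ra} z_a$.
Then
\begin{equation*}
    f_\lambda = \sum_{a=1}^p z_a q_a, \qquad \text{where} \quad
    q_a = \sum_{r=1}^K c_{ra} X^{\lambda_r}.
\end{equation*}
The values $q_a(1)$ do not depend on $\lambda$, and they are not all
zero, because $f_0 \neq 0$. So for every $\lambda$ some $q_a$ is
nonzero.

Let $\theta = X \, d/dX$. Let $\sum_{c<K} \pi_{bc} U^c$ be the remainder
of $U^b$ on division by $\prod_r (U - T_r)$. Here $\pi_{bc}$ is a
polynomial in $T_1, \dots, T_K$ of degree at most $b$. The operator
$\prod_r (\theta - \lambda_r)$ annihilates $q_a$, so
$\theta^b q_a = \sum_{c<K} \pi_{bc}(\lambda) \, \theta^c q_a$. By the
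product rule,
\begin{equation*}
    \theta^t f_\lambda
    = \sum_{a=1}^p \sum_{c=0}^{K-1} W_{t,(a,c)}(\lambda) \, \theta^c q_a,
    \qquad \text{where} \quad
    W_{t,(a,c)} = \sum_{b=0}^t \binom{t}{b} (\theta^{t-b} z_a) \, \pi_{bc}.
\end{equation*}
Let $W$ be the square matrix obtained by taking $t = 0, \dots, pK - 1$,
and let $\Phi = \det W$. The degree of $\Phi$ is at most
$\binom{pK}{2} < K^4$. If $f_\lambda = 0$, then the nonzero vector
$(\theta^c q_a)$ is in the kernel of $W(\lambda)$, so
$\Phi(\lambda) = 0$.

It remains to show that $\Phi(0) \neq 0$. The value $\pi_{bc}(0)$ is 1
if $b = c$ and 0 otherwise, so
$W_{t,(a,c)}(0) = \binom{t}{c} \theta^{t-c} z_a$, which is understood as
zero for $c > t$. Suppose that the rows of $W(0)$ have a nontrivial
linear relation with coefficients $\gamma_t \in \Q(X)$. Then
$\mathcal D = \sum_t \gamma_t \theta^t$ is a nonzero differential
operator of order less than $pK$. If $\theta^K q = 0$, then
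\begin{equation*}
    \mathcal D (z_a q)
    = \sum_{c=0}^{K-1} \Big( \sum_t \gamma_t W_{t,(a,c)}(0) \Big)
        \theta^c q = 0 .
\end{equation*}
Thus $\mathcal D$ annihilates the $pK$ functions $z_a (\log X)^b$ with
$0 \leq b < K$. They are linearly independent over $\R$ on any interval
of positive reals where they are defined, because the $z_a$ remain
independent over $\R$ and $\log X$ is transcendental over $\R(X)$. But
on an interval without singularities, the dimension of the solution
space of $\mathcal D$ equals its order. This is a contradiction.
\end{proof}

\begin{lemma} \label{lem:count}
Let $e_1, \dots, e_m \in \Z^k$. Let each of $f_1, \dots, f_m$ be a
function of the form $e \mapsto \sum_{r=1}^K y_r X^{\lambda_r(e)}$,
where $y_r \in \Q(X)$ and the $\lambda_r$ are linear forms with integer
coefficients. If $f_j(e_i) = 0$ for $i < j$ and $f_j(e_j) \neq 0$ for
all $j$, then $m \leq K^{4k}$.
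\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:separate} to $f_j$ at the point
$(\lambda_r(e_j))_r$ and substitute the linear forms. We get polynomials
$\Phi_j$ in $k$ variables, of degree less than $K^4$, such that
$\Phi_j(e_i) = 0$ for $i < j$ and $\Phi_j(e_j) \neq 0$. They are
linearly independent over $\Q(X)$ and lie in a space of dimension at
most $K^{4k}$.
\end{proof}

\begin{theorem} \label{thm:free}
For constant-free equations, Theorem \ref{thm:main} holds with
$C_s = 2^{O(s^3)}$.
\end{theorem}
\begin{proof}
Erasing all constants from a program does not change its constant-free
words, so we can assume that every constant leaf is $\eps$. We apply
Lemma \ref{lem:type}. For a fixed $j$, the coefficients in
\eqref{eq:sum} do not depend on $i$, and the exponents are linear forms
in the at most $s^2$ numbers $|w_{ir}|_x$. By Lemma \ref{lem:count}, the
chain has at most $\tau(n,s) \, 2^{4 s^2 (s+1)}$ equations.
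\end{proof}

A subset $T$ of a language $L \subseteq \Gamma^*$ is a \emph{test set}
if any two morphisms from $\Gamma^*$ to a free monoid that agree on $T$
also agree on $L$. In the following theorem $L$ is an arbitrary subset,
and neither the alphabet nor the lengths of the $w_r$ affect the bound.

\begin{theorem} \label{thm:bounded}
Every language $L \subseteq w_1^* \cdots w_k^*$ has a test set of at
most $(2k+1)^{4k}$ words.
\end{theorem}
\begin{proof}
For $e = (e(1), \dots, e(k)) \in \No^k$, let
$w(e) = w_1^{e(1)} \cdots w_k^{e(k)}$. Let $g$ be a morphism, with its
target letters renamed as positive integers. Let
$R_r = P_{g(w_r)} / (1 - X^{|g(w_r)|})$ if $g(w_r) \neq \eps$, and
$R_r = 0$ otherwise. By \eqref{eq:rules},
\begin{equation*}
    P_{g(w(e))} = \sum_{r=1}^k R_r
        \left( X^{\lambda_{r-1}(e)} - X^{\lambda_r(e)} \right),
    \qquad \text{where} \quad
    \lambda_r(e) = \sum_{t=1}^r e(t) \, |g(w_t)| .
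\end{equation*}
Since $\lambda_0 = 0$ for every morphism, $P_{g(w(e))} - P_{h(w(e))}$
has the form required in Lemma \ref{lem:count} with $K = 2k + 1$.

We select words $w(e_1), w(e_2), \dots$ of $L$ as follows. If the first
$j - 1$ words are not a test set, we take morphisms $g_j, h_j$ that
agree on them and a word $w(e_j) \in L$ on which they disagree. By Lemma
\ref{lem:count}, at most $(2k+1)^{4k}$ words can be selected.
\end{proof}

\section{Witnesses of Small Complexity} \label{sect:witnesses}

Next we put the restriction on the witnesses. The \emph{complexity of a
morphism} $h$ is the least size of a program that contains all the words
$h(x)$, $x \in \Xi$, and whose leaves are single letters of $\Sigma$ or
$\eps$. The exponents are still arbitrary. The proof below iterates the
comparison of minimal monomials used in \cite{Sa11}.

\begin{theorem} \label{thm:witness}
If a chain of constant-free equations on $n$ unknowns has witnesses of
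complexity at most $s$, then it has at most $2^{O(s^2)} s^n$ equations.
\end{theorem}
\begin{proof}
Choose a program of size $s$ for each witness, renaming its letters so
that they are in $\{1, \dots, s\}$. At the cost of a factor
$(s+1)^{2s} 2^s s^n$ in the length of the chain, we can assume that the
programs have the same shape, the same leaves and the same set $Z$ of
empty steps, and that the value of each unknown $x$ is always at the
same step $r(x)$. Let $\ell^j \in \No^s$ be the vector of the lengths of
the words in the program of $h_j$.

By Lemma \ref{lem:expand}, there are $D, N_1, \dots, N_s \in
\Z[Y_1, \dots, Y_s]$, each $N_r$ having at most $2^s$ monomials, such
that $D[\ell^j] \neq 0$ and $D[\ell^j] P_{h_j(x)} = N_{r(x)}[\ell^j]$
for all $j$ and $x$. For a word $u = y_1 \cdots y_l$ with $y_p \in \Xi$,
let
\begin{equation*}
    F_u = \sum_{p=1}^l Y_{r(y_1)} \cdots Y_{r(y_{p-1})} \, N_{r(y_p)} .
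\end{equation*}
Then $h_j$ solves $u = v$ if and only if $(F_u - F_v)[\ell^j] = 0$.
Multiplying a fixed monomial of some $N_r$ by the monomials of the
successive prefixes of $u$, or of $v$, gives a sequence of monomials. At
most $c = s 2^{s+1}$ such sequences contain all monomials of
$F_u - F_v$.

We show by induction on $d$ that if the vectors $\ell^j$ span a space
$V \subseteq \Q^s$ of dimension at most $d$, then the chain has at most
$c^{2d}$ equations. This proves the theorem. If $d = 0$, all witnesses
are equal and there is at most one equation.

Let $d \geq 1$, and let $u = v$ be the first equation. A monomial
$Y^\alpha$ determines the linear form $\ell \mapsto \alpha \cdot \ell$
on $V$. We call a form on $V$ \emph{surviving} if the coefficients in
$F_u - F_v$ of the monomials determining it have a nonzero sum. There is
a surviving form, because $h_1$ is not a solution. We call the first
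surviving form of each sequence \emph{leading}.

Consecutive forms in a sequence differ by a coordinate $\ell_r$. This
coordinate is zero on $V$ if $r \in Z$, and positive at every $\ell^j$
otherwise. Hence, at every $\ell^j$, the least value of the surviving
forms is taken only by leading forms. If $j > 1$, then
$(F_u - F_v)[\ell^j] = 0$, so this value is taken by two different
forms. The vectors $\ell^j$ with $j > 1$ thus lie in a union of at most
$\binom{c}{2}$ proper subspaces of $V$. By induction, the chain has at
most $1 + \binom{c}{2} c^{2d-2} \leq c^{2d}$ equations.
\end{proof}

The proof relies on the absence of inverses. The usual commutator
construction, see \cite{AlLa86}, shows that this is essential.

\begin{example}
In the free group on $a, b$, let $h_j(x) = a$, $h_j(y) = a^j$ and
$h_j(z) = b$. Let $E_i$ state that an iterated commutator of the words
$z^k y x^{-k} z^{-k}$, where $k \in \{1, \dots, m\} \smallsetminus
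\{i\}$, is trivial. If $j \neq i$, then $h_j$ erases one of these words,
while $h_i$ maps them to a basis of a free subgroup. So
$E_1, \dots, E_m$ are independent over the free group, although every
witness has complexity at most three.
\end{example}

\section{Large Independent Systems} \label{sect:large}

We now show that the degree of the bound in Theorem \ref{thm:main} must
grow with $s$. A \emph{switching word} of length $T$ in the bits
$t_1, \dots, t_d$ is a function $\{0,1\}^d \to \{a,b\}^*$ given as a
product
\begin{equation*}
    f_1(t_{i(1)}) \cdots f_T(t_{i(T)}),
    \qquad f_p : \{0,1\} \to \{a,b\}^* .
\end{equation*}
Each factor depends on one bit, and a bit may be used many times.
Applying a morphism, complementing a bit, and multiplying by a constant
word do not increase the length. We need a switching word that is
constant except at a single point.

\begin{lemma} \label{lem:switch}
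For every $d \geq 1$ there is a switching word of length at most
$3^d - 2$ that has the same value at all points of $\{0,1\}^d$ other
than $(1, \dots, 1)$, and a different value at $(1, \dots, 1)$.
\end{lemma}
\begin{proof}
Let $K = d^2$, and define a morphism $\sigma$ by
\begin{equation*}
    \sigma(a) = a^K b a^K, \qquad \sigma(b) = a^{K+1} b a^{K-1} .
\end{equation*}
The two images are different and of equal length, so $\sigma$ is
injective. For $r = 1, \dots, d$ we construct a switching word $g_r$ in
$t_1, \dots, t_r$, of length $T_r \leq 3^r - 2$, whose value is
$\sigma^{r-1}(b)$ if all these bits are 1 and $\sigma^{r-1}(a)$
otherwise. For $g_1$ one factor suffices.

Suppose that $r < d$ and that $g_1, \dots, g_r$ have been constructed.
We call the words $A = \sigma^{r-1}(a)$ and $B = \sigma^{r-1}(b)$
\emph{blocks}. For $i = 1, \dots, r$, let
\begin{equation*}
    \bar g_i
    = \sigma^{r-i} \big( g_i(t_1, \dots, t_{i-1}, 1 - t_i) \big).
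\end{equation*}
Its value is $B$ if $t_i$ is the first bit equal to 0, and $A$
otherwise. Thus exactly one of $\bar g_1, \dots, \bar g_r, g_r$ has the
value $B$. The idea is to pad their product so that the position of this
block does not reveal which one it is. Define
\begin{align*}
    V_r &= A^{t_{r+1}} \, g_r \, A^{1 - t_{r+1}}, \\
    V_{i-1} &= A^{(r-i+1)(1 - t_i)} \, \bar g_i \, V_i \, A^{(r-i+1) t_i}
    \qquad (i = r, \dots, 1).
\end{align*}
The number of blocks in $V_i$ does not depend on the bits. Let
$\delta = t_1 \cdots t_{r+1}$. We claim that if one of
$t_1, \dots, t_i$ is 0, then all blocks of $V_i$ are $A$, and that
otherwise exactly one block is $B$ and it is preceded by
$r - i + \delta$ blocks.

This is clear for $i = r$. Assume it for $i$ and consider $V_{i-1}$. If
one of $t_1, \dots, t_{i-1}$ is 0, then all blocks are $A$. Otherwise
there are two cases. If $t_i = 1$, then $\bar g_i = A$, and the block
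$B$ of $V_i$ is preceded by $1 + r - i + \delta$ blocks. If $t_i = 0$,
then $\delta = 0$, the only $B$ is $\bar g_i$, and it is preceded by
$r - i + 1$ blocks. This proves the claim.

Counting the blocks, we get $V_0 = A^{r + \delta} B A^{q - \delta}$,
where $q = 1 + r(r+1)/2$. Since $r, q \leq K$, we can define
\begin{equation*}
    g_{r+1} = A^{K-r} \, V_0 \, A^{K-q} = A^{K + \delta} B A^{K - \delta}.
\end{equation*}
This is $\sigma^r(b)$ if $\delta = 1$ and $\sigma^r(a)$ if $\delta = 0$.
Its length satisfies
\begin{equation*}
    T_{r+1} \leq (T_r + 2) + \sum_{i=1}^r (T_i + 2)
    \leq 3^r + \frac{3^{r+1} - 3}{2} \leq 3^{r+1} - 2 .
\end{equation*}
The word $g_d$ has the required property.
\end{proof}

We pass from one switching word to many equations by a product
construction of the kind used in \cite{KaPl96,KaPlRy95}.

\begin{theorem} \label{thm:lower}
For all $d, q \geq 1$ there is an independent system of $q^d$
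constant-free equations on at most $3^d q$ unknowns, in which every
equation $u = v$ satisfies $|uv| < 3^d$ and contains each unknown at
most once.
\end{theorem}
\begin{proof}
Let $f_1(t_{i(1)}) \cdots f_T(t_{i(T)})$ be given by Lemma
\ref{lem:switch}, and let $w$ be its value outside $(1, \dots, 1)$. We
use the unknowns $z$ and $x_{p,c}$, where $1 \leq p \leq T$ and
$1 \leq c \leq q$. For $\alpha \in \{1, \dots, q\}^d$, let $E_\alpha$ be
the equation $u_\alpha = z$, where
\begin{equation*}
    u_\alpha = x_{1, \alpha_{i(1)}} \cdots x_{T, \alpha_{i(T)}} .
\end{equation*}
For $\beta \in \{1, \dots, q\}^d$, let $h_\beta(z) = w$ and
\begin{equation*}
    h_\beta(x_{p,c}) =
    \begin{cases}
        f_p(1) & \text{if } c = \beta_{i(p)}, \\
        f_p(0) & \text{otherwise}.
    \end{cases}
\end{equation*}
Then $h_\beta(u_\alpha)$ is the value of the switching word at the point
where $t_i = 1$ exactly when $\alpha_i = \beta_i$. So $h_\beta$ solves
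$E_\alpha$ if and only if $\alpha \neq \beta$.
\end{proof}

These equations have complexity less than $2 \cdot 3^d$. The best
possible exponent of $n$ in Theorem \ref{thm:main} is therefore between
$\lfloor \log_3 (s/2) \rfloor$ and $s$. For bounded languages we get the
following estimates.

\begin{corollary} \label{cor:lower}
Let $t(k)$ be the least number such that, for all words
$w_1, \dots, w_k$, every subset of $w_1^* \cdots w_k^*$ has a test set
of at most $t(k)$ words. For $k \geq 9$,
\begin{equation*}
    3^{\lfloor \log_9 k \rfloor^2} \leq t(k) \leq (2k+1)^{4k} .
\end{equation*}
In particular, $t(k)$ is finite but grows faster than any polynomial.
\end{corollary}
\begin{proof}
The upper bound is Theorem \ref{thm:bounded}. For the lower bound, use
the proof of Theorem \ref{thm:lower} with $d = \lfloor \log_9 k \rfloor$
and $q = 3^d$. Let $w_1, \dots, w_k$ list the letters $x_{p,c}$ in order
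of increasing $p$, followed by copies of $z$. The $3^{d^2}$ words
$u_\alpha z$ belong to $w_1^* \cdots w_k^*$.

Given $\beta$, let one morphism erase $z$ and agree with $h_\beta$ on
the other letters, and let another map $z$ to $w$ and erase the other
letters. They agree on $u_\alpha z$ if and only if $\alpha \neq \beta$.
Hence the only test set of this language is the language itself.
\end{proof}

Theorems \ref{thm:main} and \ref{thm:witness} restrict the ways in which
the central question could have a negative answer. If there are
arbitrarily large independent systems on a fixed number of unknowns,
then for every $s$, all but boundedly many of their equations and
witnesses have complexity greater than $s$. We do not know whether such
systems exist.

\end{document}
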